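\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\SK}{\mathcal{SK}}
\newcommand{\ST}{\mathcal{ST}}
\newcommand{\cN}{\mathcal N}
\newcommand{\DR}{\operatorname{Diff}_{\mathbb R}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Holomorphically tamed symplectic forms]{Holomorphically tamed symplectic forms on elliptic surfaces and in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Li and Ning asked whether a symplectic form must be of K\"ahler type if it tames a complex structure and is cohomologous to a K\"ahler form. We show that the answer is yes on every closed $4$-manifold that does not underlie a surface of general type with $b_2^+>1$, and that it is no in every even dimension at least six. The new four-dimensional case is Kodaira dimension one, where we prove that a holomorphically tamed form is determined up to diffeomorphism by its class. We also determine the $4$-manifolds on which all K\"ahler structures are stable under small deformations of the symplectic form.
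\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The symplectic Streets--Tian question}
A symplectic form on a closed manifold is \emph{holomorphically tamed} if it tames an integrable complex structure. It is \emph{of K\"ahler type} if it is compatible with one. Streets and Tian \cite{ST10} conjectured that a tamed complex structure is always K\"ahler, and this is known for surfaces \cite{ST10,LZ}. If one fixes the form and lets the complex structure vary, there is a cohomological obstruction, found by Dr\u{a}ghici \cite{Dra}. Li and Ning asked whether cohomology gives the only obstruction.

\begin{question}[{\cite[Question 1.4]{LN}}]\label{q}
Suppose that a holomorphically tamed form on a closed manifold is cohomologous to a form of K\"ahler type. Is it of K\"ahler type?
\end{question}

They proved this for $4$-manifolds with $b_2^+=1$, for Kodaira dimension zero, and for K\"ahler surfaces of negative sectional curvature.

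\subsection{Spaces of K\"ahler forms}
Let $X$ be a closed oriented $4$-manifold. We write $\SK(X)\subseteq\ST(X)\subseteq\mathcal S(X)$ for the spaces of K\"ahler-type, holomorphically tamed and all symplectic forms, with the $C^\infty$-topology. A subscript $a$ fixes the cohomology class. If $\ST(X)$ is nonempty, then all complex structures on $X$ are K\"ahler and have the same Kodaira dimension $\kappa(X)$ \cite{Buc,Lam,Bru}. We assume this from now on.

Two further questions are raised in \cite{LN}. The first, which follows Salamon \cite{Sal}, is whether a K\"ahler-type form is determined by its class up to a homologically trivial diffeomorphism. Li and Ning prove this when $\kappa\le0$ and in negative curvature, extending work of Tolman \cite{Tol} and Entov--Verbitsky \cite{EV}. The second is whether $\SK(X)$ is open in $\mathcal S(X)$. Openness was proved at Calabi--Yau structures in \cite{FPPZ,ST22}, and for $b_2^+=1$ or $\kappa=0$ in \cite{LN}, where it is also shown to fail in negative curvature when $b_2^+>1$.

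\subsection{Main results}\label{s:main}
We begin with Question~\ref{q} in dimension four.

\begin{theorem}\label{t1}
Suppose that $\kappa(X)\le1$ or $b_2^+(X)=1$. Then for every $a\in H^2(X;\RR)$ the space $\SK_a(X)$ is empty or equal to $\ST_a(X)$.
\end{theorem}

The new case consists of all properly elliptic surfaces with $b_2^+>1$. Multiple fibers, irregular surfaces, Euler number zero and blowups are allowed. The condition on the class cannot be dropped here (Example~\ref{ex}). We deduce the theorem from a uniqueness statement.

\begin{theorem}\label{t2}
If $\kappa(X)\le1$, then any two cohomologous holomorphically tamed forms on $X$ are related by a diffeomorphism acting trivially on $H^*(X;\RR)$.
\end{theorem}

When $H_1(X;\ZZ)$ is torsion-free, such a diffeomorphism also acts trivially on integral homology. We make no claim about the action on torsion in general. The diffeomorphism cannot always be taken isotopic to the identity; see \cite[\S1.2]{LN} and \cite{T4}.

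Call a K\"ahler pair $(\omega,J)$ \emph{stable} if, for each $C^\infty$-neighborhood $\mathcal U$ of $J$, every symplectic form close enough to $\omega$ is compatible with a complex structure in $\mathcal U$.

\begin{theorem}\label{t3}
The following are equivalent:
\begin{enumerate}
\item $\kappa(X)\le1$ or $b_2^+(X)=1$;
\item every K\"ahler pair on $X$ is stable;
\item $\SK(X)$ is open in $\mathcal S(X)$ and dense in $\ST(X)$.
\end{enumerate}
If they fail, and the minimal model of some complex structure on $X$ has ample canonical bundle, then $\SK(X)$ is not open in $\mathcal S(X)$.
\end{theorem}

In higher dimensions Question~\ref{q} has a negative answer, even if the Chern classes are prescribed as well. Let $E(3)$ be the simply connected minimal elliptic surface with Euler number $36$ and no multiple fibers.

\begin{theorem}\label{t4}
For every $n\ge3$, the manifold $E(3)\times\CP^{n-2}$ carries a K\"ahler form and a holomorphically tamed form with the same cohomology class and the same Chern classes, such that the second is not of K\"ahler type.
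\end{theorem}

We do not settle Question~\ref{q} for surfaces of general type with $b_2^+>1$. A counterexample there would give two cohomologous symplectic forms on a closed $4$-manifold that are not related by any diffeomorphism, and we know of no such pair. For these surfaces Theorem~\ref{t3} decides stability in all cases. It leaves the openness of $\SK(X)$ undecided only when every complex structure has a $(-2)$-curve on its minimal model.

As in \cite{Tol,EV,LN}, we join two complex structures by a path along which the given class stays tamed. The Torelli theorem is not available when $\kappa=1$. In its place we use Kodaira's twists of an elliptic fibration (see \cite[Chapter I]{FM}, and \cite{SV} for the closely related degenerate twistor deformations) and L\"onne's monodromy theorem \cite{Lo1,Lo2}. A second difficulty is that $(-2)$-curves can survive all small deformations \cite{BW}, so a path may be unable to avoid them. We remove them by smoothing locally, in the spirit of Catanese \cite{Cat}, and by averaging taming forms over a Weyl group. The set of all symplectic classes on relatively minimal elliptic surfaces of positive Euler number is the subject of \cite{DL}.

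\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{s:prep} contains background. Section~\ref{s:ell} attaches to an elliptic surface and a class a symplectic form that is invariant under deformation. Section~\ref{s:mon} compares different complex structures on the same manifold. Section~\ref{s:stab} treats stability, and Section~\ref{s:proofs} completes the proofs of the four theorems.

\section{Preparations}\label{s:prep}

Cohomology has real coefficients unless stated otherwise, and curves are identified with their Poincar\'e dual classes. A holomorphic family over a polydisk is regarded, through a smooth trivialization, as a family of complex structures on one manifold.

\subsection{Tamed classes}

\begin{theorem}[\cite{Buc,Lam,LZ}]\label{nakai}
Let $(X,J)$ be a compact K\"ahler surface. A class $a$ contains a form taming $J$ if and only if its $(1,1)$-part $a^{1,1}$ is a K\"ahler class. This holds if and only if $a^{1,1}$ has positive square and pairs positively with some K\"ahler class and with every curve.
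\end{theorem}

In this situation we say that $a$ \emph{tames} $J$, and we use the same words for almost complex structures. Let $\DR(X)$ be the group of diffeomorphisms acting trivially on $H^*(X)$. Put $\mathcal M_a=\mathcal S_a(X)/\DR(X)$, and write $\langle\omega\rangle$ for the orbit of $\omega$. The forms in class $a$ taming a given almost complex structure $J$ form a convex set. By Moser's theorem they determine a single element $\langle J\rangle_a\in\mathcal M_a$. Since taming is an open condition, $\langle J\rangle_a$ is locally constant in $J$.

\subsection{Smooth invariants}
Suppose $\kappa(X)\ge0$, and let $S$ be the minimal model of $(X,J)$. Then
\[
H^2(X)=H^2(S)\oplus\langle e_1,\dots,e_k\rangle,
\]
where the $e_i$ are the exceptional classes. Let $K_0\in H^2(X)$ be the pullback of $K_S$. If $\kappa=1$, there is a unique elliptic fibration $\pi\colon X\to B$, and $K_0$ is a positive multiple of its fiber class $F$.

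\begin{theorem}[\cite{Bru}]\label{smooth}
The oriented smooth manifold $X$ determines the $e_i$ up to sign and order, and $K_0$ up to sign. If $\kappa=1$, it also determines the multiplicities of the multiple fibers.
\end{theorem}

\subsection{Smoothing $(-2)$-curves}
A $(-2)$-curve is a smooth rational curve of square $-2$. Let $Z\subset(X,J)$ be a union of $(-2)$-curves with negative definite intersection matrix. Let $W_Z$ be the finite group generated by the reflections $s_C(x)=x+(x\cdot C)C$ in its components. An element of $\mathfrak h=H^2(Z;\CC)$ is \emph{regular} if it vanishes on no root.

Contracting $Z$ produces rational double points. Their semi-universal deformation has base $\mathfrak h/W_Z$, and its pullback to $\mathfrak h$ has a simultaneous resolution. This gives a holomorphic family of complex structures $I_h$ on a neighborhood $U$ of $Z$, for small $h\in\mathfrak h$, with $I_0=J$. We use the following classical properties \cite{Bri,Art,BW,Lau,Slo}.

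\begin{itemize}
\item[(R1)] Let $\{J_s\}$ be a holomorphic family on a neighborhood of $Z$, with $J_0=J$. For small $s$ there are a holomorphic map $h(s)$ with $h(0)=0$ and embeddings $\psi_s$ of a smaller neighborhood, with $\psi_0=\mathrm{id}$, that identify this family with $\{I_{h(s)}\}$.
\item[(R2)] If $h$ is regular, $I_h$ has no compact curves. Otherwise it has compact curves, and they tend to $Z$ as $h\to0$.
\item[(R3)] Fix neighborhoods $V_0\Subset V\Subset U$ of $Z$. For $w\in W_Z$ and small regular $h$ there is a diffeomorphism $\rho_{w,h}$ of $X$, supported in $V$, with $\rho_{w,h}^*I_h=I_{wh}$ on $V_0$. It acts as $w$ on $H^2(X)$ and trivially in odd degrees. As $h\to0$, it tends smoothly to the identity on compact subsets of $X\setminus Z$.
\end{itemize}
The map in (R3) arises because $I_h$ and $I_{wh}$ are the same fiber of the semi-universal deformation. The resulting isomorphism is close to the identity away from $Z$, and it is cut off there.

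Describe almost complex structures near $J$ by their Beltrami differentials. Let $\cN(V,\epsilon)$ be the set of those of supremum norm less than $\epsilon$ that agree on $V$ with some $I_h$, where $h$ is regular and $|h|<\epsilon$.

\begin{lemma}\label{N}
Given $\epsilon>0$, the following hold for all sufficiently small $\epsilon'>0$.
\begin{enumerate}
\item $\cN(V,\epsilon')$ is nonempty and lies in one path component of $\cN(V,\epsilon)$.
\item If $J'\in\cN(V,\epsilon')$ has parameter $h$, then $\rho_{w,h}^*J'\in\cN(V_0,\epsilon)$ for all $w\in W_Z$.
\end{enumerate}
Moreover, if $\omega$ tames $J$, then every $w\in W_Z$ is induced by a diffeomorphism that is trivial on odd cohomology and preserves the deformation class of $\omega$.
\end{lemma}

\begin{proof}
Cutting off the Beltrami differential of $I_h$ outside $V$ gives almost complex structures $\widehat I_h$ on $X$ with $\widehat I_0=J$. Any element of $\cN(V,\epsilon')$ is joined by a segment to the $\widehat I_h$ with the same parameter. The regular elements of a ball form a connected set, so (1) follows. Part (2) is immediate from (R3). Finally, for small $\epsilon$ the form $\omega$ tames both $J'$ and $\rho_{w,h}^*J'$. Thus $\omega$ and $\rho_{w,h}^*\omega$ tame a common structure.
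\end{proof}

\section{Elliptic surfaces with $b_2^+>1$}\label{s:ell}

In this section $\kappa(X)=1$ and $p_g=(b_2^+-1)/2>0$. A curve is \emph{vertical} if it lies in a fiber of $\pi$.

\subsection{Twists}\label{s:twist}
Let $B^\circ\subseteq B$ be the set of regular values of $\pi$. Over a small disk $\Delta\subset B^\circ$ we can write
\[
\pi^{-1}(\Delta)=(\Delta\times\CC)/(\ZZ+\tau(z)\ZZ),
\]
with coordinates $(z,\zeta)$. Let $\eta$ be a compactly supported $(0,1)$-form on $B^\circ$ with values in the line bundle of holomorphic vector fields along the fibers. Locally $\eta=u(z)\,d\bar z\otimes\partial_\zeta$. The \emph{twist} $J_\eta$ is the structure whose $(1,0)$-forms are spanned by
\[
dz,\qquad d\zeta+u\,d\bar z,
\]
and which equals $J$ away from the support. It is integrable, since the differential of the second form is a multiple of $dz\wedge d\bar z$. The same computation shows that a finite-dimensional complex vector space of forms $\eta$ gives a holomorphic family. The map $\pi$ remains holomorphic and the vertical curves do not change.

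A holomorphic $2$-form $\phi$ for $J$ is locally $f(z)\,dz\wedge d\zeta$. The form $\phi+fu\,dz\wedge d\bar z$ is globally defined, closed, and of type $(2,0)$ for $J_\eta$. Since $p_g$ is a topological invariant, it follows that
\begin{equation}\label{period}
H^{2,0}(J_\eta)=\{[\phi]+\ell_\eta(\phi)F\mid\phi\in H^{2,0}(J)\},\qquad \ell_\eta(\phi)=\int_Bfu\,dz\wedge d\bar z.
\end{equation}
The linear map $\eta\mapsto\ell_\eta\in H^{2,0}(J)^*$ is onto, even on forms supported in one disk $\Delta$, because $f$ does not vanish identically on $\Delta$ unless $\phi=0$.

For a class $a$ with $a\cdot F\ne0$, put $\ell_a(\phi)=-(a\cdot\phi)/(a\cdot F)$. By \eqref{period}, $a$ has type $(1,1)$ for $J_\eta$ exactly when $\ell_\eta=\ell_a$. Since $F^2=F\cdot\phi=0$, the map $\phi\mapsto[\phi]+\ell_\eta(\phi)F$ preserves the Hermitian form $\phi\cdot\bar\phi$. Hence the $(1,1)$-part of $a$ for $J_\eta$ satisfies
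\begin{equation}\label{ball}
(a^{1,1})^2=a^2-2(a\cdot F)^2\,\|\ell_\eta-\ell_a\|^2.
\end{equation}
Let $\Sigma$ be the countable set of all $\ell_A$, where $A$ is integral and $A\cdot F\neq0$. For $a^2>0$ and $a\cdot F>0$, define
\[
\mathcal G_a=\{\ell\mid 2(a\cdot F)^2\|\ell-\ell_a\|^2<a^2\}\setminus\Sigma.
\]
This is a ball of real dimension $2p_g\ge2$ with countably many points removed. It is therefore path connected and dense in the ball.

\begin{lemma}\label{twist}
If $\ell_\eta\notin\Sigma$, then all curves of $J_\eta$ are vertical. If $a^2>0$, $a$ is positive on all vertical curves, and $\ell_\eta\in\mathcal G_a$, then $a$ tames $J_\eta$. If in addition $\ell_\eta=\ell_a$, then $a$ is a K\"ahler class for $J_\eta$.
\end{lemma}

\begin{proof}
A curve $A$ that is not vertical has $A\cdot F>0$ and has type $(1,1)$, which forces $\ell_\eta=\ell_A$. The rest follows from \eqref{ball} and Theorem~\ref{nakai}. Here $a^{1,1}$ lies in the same half of the positive cone as the K\"ahler classes because $a\cdot F>0$.
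\end{proof}

\begin{example}\label{ex}
Take $E(3)$ with irreducible fibers and a section $\sigma$, so that $K=F$ and $\sigma^2=-3$. The class $a=\sigma+2F$ has square $1$, and it tames a twist by Lemma~\ref{twist}. Suppose it were K\"ahler for some complex structure. The canonical class would be $F$ by Theorem~\ref{smooth}, so $\sigma$ would have type $(1,1)$. As $\chi(\sigma)=1$ and $(K-\sigma)\cdot F<0$, it would be effective. But $a\cdot\sigma=-1$. Thus $\SK_a$ is empty and $\ST_a$ is not.
\end{example}

\subsection{A deformation-invariant symplectic form}
Call $J$ \emph{simple} if $(X,J)$ is the blowup of its minimal model at points in distinct smooth, non-multiple fibers. Every complex structure is a limit of simple ones, by moving the centers of the blowups as in \cite[\S4.3.1]{LN}. For simple $J$, a vertical curve is either a $(-2)$-curve, or has class $e_i$, $F-e_i$, or a positive multiple of $F$. We call $(J,a)$ \emph{admissible} if $J$ is simple and
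\[
a^2>0,\qquad a\cdot F>0,\qquad 0<a\cdot e_i<a\cdot F\quad\text{for all }i.
\]
These conditions are preserved in holomorphic families of simple structures, and by reflections in vertical $(-2)$-curves. By (R3), such a reflection is induced by a diffeomorphism acting trivially in odd degrees. That diffeomorphism is unique modulo $\DR(X)$, so the reflections act on $\bigsqcup_a\mathcal M_a$.

\begin{proposition}\label{theta}
One can assign an element $\Theta(J,a)\in\mathcal M_a$ to every admissible pair so that:
\begin{enumerate}
\item $\Theta(f^*J,f^*a)=f^*\Theta(J,a)$ for every orientation-preserving diffeomorphism $f$;
\item if $\omega$ tames a simple $J$, then $(J,[\omega])$ is admissible and $\Theta(J,[\omega])=\langle\omega\rangle$;
\item $\Theta(J,s_Ca)=s_C\Theta(J,a)$ for every vertical $(-2)$-curve $C$;
\item $\Theta(J_t,a)$ is constant in every holomorphic family of simple structures over a disk.
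\end{enumerate}
\end{proposition}

\begin{proof}
Call an admissible pair \emph{dominant} if $a\cdot C\ge0$ for all vertical curves $C$. In that case let $Z(J,a)$ be the union of the vertical curves with $a\cdot C=0$. It consists of $(-2)$-curves and contains no entire fiber, so it is negative definite by Zariski's lemma.

Dominance is an open condition in holomorphic families, and $Z(J_t,a)$ lies in any given neighborhood of $Z(J_0,a)$ for small $t$. Indeed, vertical curves have area at most that of a fiber. So a sequence of them with $t\to0$ has a subsequence converging to an effective vertical divisor, whose class they eventually share.

Call a dominant pair \emph{good} if $(a^{1,1})^2>0$ and every integral $(1,1)$-class is orthogonal to $F$. If $(J,a)$ is dominant, then $(J_\eta,a)$ is good exactly when $\ell_\eta\in\mathcal G_a$. We define $\Theta$ in three steps.

\smallskip\noindent\emph{Step 1: good pairs.}
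Let $Z=Z(J,a)$. Choose $r$ in the span of its components with $r\cdot C=1$ for each component $C$. All curves are vertical, and they represent finitely many classes. By Theorem~\ref{nakai}, for small $\delta>0$ the class $b=a+\delta r$ contains a form $\beta$ taming $J$. The group $W_Z$ fixes $a$ and fixes no nonzero vector in the span of $Z$. Therefore
\begin{equation}\label{average}
\frac1{|W_Z|}\sum_{w\in W_Z}wb=a.
\end{equation}
Let $J'\in\cN(V,\epsilon)$ have parameter $h$, with $\epsilon$ small. By Lemma~\ref{N}(2), $\beta$ tames $\rho_{w,h}^*J'$ for every $w$. Thus every form $(\rho_{w,h}^{-1})^*\beta$ tames $J'$. Their average tames $J'$ too, and it has class $a$ by \eqref{average}.

By Lemma~\ref{N}(1), the element $\langle J'\rangle_a$ is the same for all $J'\in\cN(V,\epsilon)$ once $\epsilon$ is small enough. We call it $\Theta(J,a)$. It does not depend on $V$, since $\cN(V,\epsilon)\subseteq\cN(V_0,\epsilon)$. It is fixed by $W_Z$, by Lemma~\ref{N}(2). If $Z$ is empty, it is just $\langle J\rangle_a$.

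This element has the following intrinsic description.
\begin{itemize}
\item[$(*)$] Let $\{J_s\}$ be a smooth family of almost complex structures on $X$, with $J_0=J$, which is a holomorphic family on an open set $N\supseteq Z$. If $s$ is small and $(N,J_s)$ has no compact curve, then $a$ tames $J_s$ and $\langle J_s\rangle_a=\Theta(J,a)$.
\end{itemize}
To see this, extend the embeddings $\psi_s$ of (R1) to diffeomorphisms of $X$ close to the identity. The parameter $h(s)$ is regular by (R2), so $\psi_s^*J_s\in\cN(V,\epsilon)$ for a suitable $V$. Applying $(*)$ to any other choice of $\{I_h\}$ shows that $\Theta$ is independent of that choice, and hence satisfies (1).

Next let $\{J_s\}$ be a holomorphic family of simple structures through $J$, over a polydisk. We claim that
\begin{equation}\label{local}
\Theta(J_s,a)=\Theta(J,a)\quad\text{whenever $s$ is small and $(J_s,a)$ is good.}
\end{equation}
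By (R1) we may assume $J_s=I_{h(s)}$ on $V$. Using a cutoff, choose a smooth family of almost complex structures $J_{s,h'}$, for small $h'\in\mathfrak h$, such that $J_{s,0}=J_s$ and $J_{s,h'}=I_{h(s)+h'}$ on $V_0$. Fix a small $s$, so that $Z(J_s,a)\subset V_0$. Then take $h'$ very small with $h(s)+h'$ regular. Property $(*)$ applies both at $J$ and at $J_s$, with $N=V_0$. It identifies both sides of \eqref{local} with $\langle J_{s,h'}\rangle_a$.

\smallskip\noindent\emph{Step 2: dominant pairs.}
Put $\Theta(J,a)=\Theta(J_\eta,a)$ for any $\eta$ with $\ell_\eta\in\mathcal G_a$. Two such $\eta$ lie in a finite-dimensional space that surjects onto $H^{2,0}(J)^*$. The preimage of $\mathcal G_a$ in this space is path connected. So \eqref{local} shows that the definition is independent of $\eta$. The element $\Theta(J,a)$ is still fixed by $W_{Z(J,a)}$.

If $\omega$ tames $J$ and $a=[\omega]$, then $(J,a)$ is dominant and $Z(J,a)$ is empty. By \eqref{ball}, $0$ lies in the closure of $\mathcal G_a$. Hence $\omega$ tames a good twist, which proves (2).

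Now let $\{J_t\}$ be a family as in (4), with $(J_0,a)$ dominant. The elliptic fibrations vary holomorphically with $t$ \cite[\S I.7]{FM}, so the coordinates $(z,\zeta)$ over a disk $\Delta$ can be chosen holomorphically in $t$. Choose $p_g$ forms $\eta_j$ supported in $\Delta$ whose images are a basis of $H^{2,0}(J_0)^*$. Their images in $H^{2,0}(J_t)^*$ are also a basis for small $t$. Twisting by $\sum x_j\eta_j$ gives a holomorphic family $J_{t,x}$ with $x\in\CC^{p_g}$. Fix $x_0$ such that $(J_{0,x_0},a)$ is good. For each small $t$, the pair $(J_t,a)$ is dominant, and $(J_{t,x},a)$ is good for all but countably many $x$ near $x_0$. By \eqref{local}, $\Theta(J_t,a)=\Theta(J_0,a)$ for small $t$.

\smallskip\noindent\emph{Step 3: admissible pairs.}
Let $W$ be generated by the reflections in all vertical $(-2)$-curves. The components of each reducible fiber of the minimal model are the simple roots of an affine root system, whose null root is a positive multiple of $F$. Different fibers are orthogonal. Since $a\cdot F>0$, there is $w\in W$ such that $(J,wa)$ is dominant, and $w$ is unique up to left multiplication by $W_{Z(J,wa)}$ \cite[Propositions 3.12 and 5.8]{Kac}. We may therefore set
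\[
\Theta(J,a)=w^{-1}\Theta(J,wa).
\]
Properties (1)--(3) now hold.

For (4) it suffices to prove $\Theta(J_t,a)=\Theta(J_0,a)$ for small $t$. We argue for all families at once, by induction on the number of reflections $s_C$ needed to make $a$ dominant for $J_0$. Step 2 is the base case. Otherwise choose $C$ so that $a'=s_Ca$ needs fewer reflections, and apply (R1) to $Z=C$, where $\mathfrak h=\CC$.

If $h(t)$ vanishes identically, then $C$ persists as a vertical $(-2)$-curve of $J_t$. The claim follows from (3) and the induction hypothesis.

If not, then $h(t)\ne0$ for small $t\neq0$. Replace the family $I_{h(t)}$ near $C$ by $I_{-h(t)}$. The two are canonically isomorphic away from $C$, so they can be exchanged holomorphically; this is the elementary modification of \cite{BR}. We obtain a holomorphic family $\{J_t'\}$ with $J_0'=J_0$ and $J_t'=\rho_t^*J_t$ for $t\ne0$, where $\rho_t$ induces $s_C$. By (1), the induction hypothesis and (3),
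\[
s_C\Theta(J_t,a)=\Theta(J_t',a')=\Theta(J_0,a')=s_C\Theta(J_0,a).\qedhere
\]
\end{proof}

\section{Monodromy}\label{s:mon}

In this section $\kappa(X)=1$, and $b_2^+=1$ is allowed. Call an isomorphism between the real cohomology rings of two simple surfaces a \emph{transport} if it is a composition of maps of two kinds:
\begin{itemize}
\item parallel transport in a holomorphic family of simple surfaces over a disk;
\item reflection in a vertical $(-2)$-curve, acting as the identity in odd degrees.
\end{itemize}
Parallel transport along a path in any complex base space is a composition of parallel transports over disks.

\begin{proposition}\label{transport}
If one class $a$ tames two simple structures $J$ and $J'$ on $X$, then the identity of $H^*(X)$ is a transport from $(X,J')$ to $(X,J)$.
\end{proposition}

By Theorem~\ref{smooth}, $J$ and $J'$ have the same classes $e_i$, after reordering, and the same class $K_0$. The signs agree because $a$ is positive on these classes. So the identity restricts to an isomorphism $\iota\colon H^*(S')\to H^*(S)$ between the minimal models, which preserves the integral lattices and the canonical classes.

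It suffices to show that $\iota$ is a transport. Indeed, ordered $k$-tuples of points in distinct smooth fibers form a connected complex manifold, and they extend to local sections in families. So a transport between the minimal models lifts to a transport between the blowups that matches the ordered exceptional classes. We distinguish two cases according to $\chi=\chi(\mathcal O_S)\ge0$.

\subsection{Positive Euler number}
Let $L=H^2(S;\ZZ)/\text{torsion}$. Let $O_F^+(L)$ be the group of isometries that fix $F$ and preserve the orientation of maximal positive definite subspaces. When $\chi>0$ we have $H^1(S)=H^1(B)$, and the cup product on $H^1(S)$ is the symplectic form of $B$ times $F$. Let $\mathrm{Sp}$ be the integral symplectic group of this form.

\begin{theorem}\label{lonne}
Let $S$ be a minimal elliptic surface with $\kappa=1$ and $\chi>0$.
\begin{enumerate}
\item \textup{(\cite[Theorem I.7.6]{FM})} The deformation type of $S$ is determined by $\chi$, the genus of $B$ and the multiplicities of the multiple fibers.
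\item \textup{(\cite{Lo1,Lo2})} If $p_g>0$, the monodromy of all families containing $S$ maps onto $O_F^+(L)$, and it also maps onto $\mathrm{Sp}$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{group}
If $\chi>0$, the group $G$ of transports from $S$ to itself is $\mathrm{Sp}\times O_F^+(L)$.
\end{lemma}

\begin{proof}
Clearly $G\subseteq\mathrm{Sp}\times O_F^+(L)$. Write $F=d\nu$ with $\nu\in L$ primitive and $d>0$. Then $\nu^\perp=\ZZ\nu\oplus L_0$, where $L_0$ is unimodular. It is even because $K_S$ is a characteristic multiple of $\nu$. If $p_g>0$, then $L_0$ contains two hyperbolic planes. If $p_g=0$, then $L_0$ is the negative definite lattice $E_8$. In both cases the roots (vectors of square $-2$) generate $L_0$, they form one orbit of $O^+(L_0)$, and their reflections generate $O^+(L_0)$; see \cite{Kne,Ebe} for the indefinite case.

An isometry of $L$ that is trivial on $\nu^\perp$ is trivial. So $O_F^+(L)$ embeds in $L_0\rtimes O^+(L_0)$, where $v\in L_0$ acts on $\nu^\perp$ by the \emph{translation} $x\mapsto x+(x\cdot v)\nu$. For a root $\delta\in L_0$, the product of the reflections in $\delta$ and $\delta+m\nu$ is the translation by $\pm m\delta$. It follows that $O_F^+(L)=L_0\rtimes O^+(L_0)$. This group is generated by the reflections in the roots of $\nu^\perp$, and these reflections are all conjugate.

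Suppose $p_g>0$. Some deformation of $S$ has a vertical $(-2)$-curve. For example, take a double cover $\widetilde B\to B$ with $2\chi$ branch points and an elliptic curve $E$, resolve $(\widetilde B\times E)/\ZZ_2$, perform logarithmic transformations, and apply Theorem~\ref{lonne}(1). Hence $G\cap(1\times O_F^+(L))$ contains a reflection in a root. This subgroup is normal in $O_F^+(L)$ by Theorem~\ref{lonne}(2), so it is all of $O_F^+(L)$. Since $G$ maps onto $\mathrm{Sp}$, the lemma follows.

Suppose $p_g=0$. Then $B=\CP^1$, $\chi=1$, and there are multiple fibers, say of multiplicities $m_1,\dots,m_p$. Apply logarithmic transformations to suitable rational elliptic surfaces. By Theorem~\ref{lonne}(1), this gives a deformation of $S$ with a fiber of type $II^*$, and for each $i$ a deformation with a fiber of type $m_iI_2$. The first shows that $G$ maps onto $O^+(L_0)$, the Weyl group of $E_8$. The second gives two roots with sum $(d/m_i)\nu$. Multiplying their reflections and conjugating, we see that $G$ contains all translations by $(d/m_i)L_0$.

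It remains to check that the integers $d/m_i$ have no common factor. By Riemann--Roch, $\nu+jF$ is effective for large $j$. A divisor in this class is vertical and orthogonal to all fiber components. By Zariski's lemma, $\nu$ is therefore an integral combination of the classes $F/m_i=(d/m_i)\nu$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{transport} for $\chi>0$]
By Theorems~\ref{smooth} and~\ref{lonne}(1), there is a parallel transport $\tau\colon H^*(S)\to H^*(S')$. The automorphism $\iota\tau$ fixes $K_S$, hence $F$, and so it is symplectic on $H^1$. By Lemma~\ref{group} we need only show that it preserves the orientation of a maximal positive subspace $H^+\subset H^2$. For $p_g=0$ this holds because $F$ is fixed.

For $p_g>0$, a complex structure orients $H^+$, and $\tau$ respects these orientations. We show that $J$ and $J'$ give the same one, by a standard argument (compare \cite{Sal}). Let $\mathfrak s$ and $\mathfrak s'=\mathfrak s+A$ be their canonical spin$^c$ structures. Both have nonzero Seiberg--Witten invariant. Taubes' theorem \cite{Tau}, applied to a form in class $a$ taming $J$, gives $A\cdot a\ge0$, with equality only if $A=0$. Exchanging $J$ and $J'$ gives $A\cdot a\le0$. So $\mathfrak s=\mathfrak s'$.

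The invariant of the canonical spin$^c$ structure of a K\"ahler surface is $+1$ for the complex orientation of $H^1\oplus H^+$ \cite{SalSW}. Hence $J$ and $J'$ induce the same orientation of $H^1\oplus H^+$. They also induce the same orientation of $H^1$, namely that of its symplectic form. So they agree on $H^+$.
\end{proof}

\subsection{Euler number zero}
The argument here is a marked version of the classification in \cite[Chapter II]{FM}.

\begin{proof}[Proof of Proposition~\ref{transport} for $\chi=0$]
All fibers of $S$ have smooth reduction, the $j$-invariant is constant, and the base orbifold is hyperbolic. Passing to its universal cover $\HH$ gives an unramified cover of $S$ that is an elliptic bundle over $\HH$, hence a product. So $S=(\HH\times\CC)/\Gamma$, where $\Gamma=\pi_1(X)$ is torsion-free and fits in an exact sequence
\[
1\to\Lambda\to\Gamma\to\Gamma_B\to1.
\]
Here $\Lambda\cong\ZZ^2$ and $\Gamma_B$ is a cocompact Fuchsian group. The subgroup $\Lambda$ is the largest normal abelian subgroup of $\Gamma$, so $S'$ gives the same sequence. Both $S$ and $S'$ are classifying spaces of $\Gamma$, and $\iota$ is the identity of $H^*(\Gamma)$. It therefore suffices to join the two actions of $\Gamma$ by holomorphic families of actions.

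Identify $\CC$ with $\Lambda_\RR=\Lambda\otimes\RR$, equipped with a $\Gamma_B$-invariant complex structure $I$. The action has the form
\[
\gamma(z,\zeta)=(\gamma z,\ \gamma\zeta+c_\gamma(z)),
\]
where $c$ is a cocycle of holomorphic maps $\HH\to\Lambda_\RR$ and $c_\lambda=\lambda$ for $\lambda\in\Lambda$. Conversely, any such data give a properly discontinuous cocompact action. It is free because $\Gamma$ is torsion-free.

The extension class vanishes in $H^2(\Gamma_B;\Lambda_\RR)$. If $\Gamma_B$ acts nontrivially on $\Lambda_\RR$, this group is zero by Poincar\'e duality. If it acts trivially, a nonzero class would give $b_1(S)=b_1(B)+1$, which is odd. So the inclusion $\Lambda\to\Lambda_\RR$ extends to a crossed homomorphism $u\colon\Gamma\to\Lambda_\RR$. The cocycles $(1-t)c+tu$, for $t\in\CC$, deform $S$ to the surface with cocycle $u$. We do the same for $S'$, with the same $u$.

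It remains to deform $I$ and the Fuchsian representation of $\Gamma_B$. The positive generators of $H_2(\Lambda;\RR)$ and $H^2(\Gamma_B;\RR)$ both give positive multiples of the fiber class. Since $\iota$ preserves canonical classes, $S$ and $S'$ induce the same orientations on $\Lambda_\RR$ and on the base orbifold. The invariant complex structures on $\Lambda_\RR$ with a given orientation form a half-plane or a point. The Fuchsian representations with a given orientation form, up to conjugacy, a connected Teichm\"uller space, which carries a holomorphic universal family. This joins $S$ to $S'$.
\end{proof}

\section{Stability of K\"ahler pairs}\label{s:stab}

\subsection{A criterion for stability}

\begin{lemma}\label{criterion}
Let $(\omega,J)$ be a K\"ahler pair on $X$. Suppose there is a smooth family of complex structures $J_b$, indexed by the classes $b$ near $[\omega]$, such that $J_{[\omega]}=J$ and $b$ has type $(1,1)$ for $J_b$. Then $(\omega,J)$ is stable.
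\end{lemma}

\begin{proof}
Let $\omega'$ be close to $\omega$, with class $b$, and let $\theta$ be its $(0,2)$-part for $J_b$. Then $\theta$ is small and pairs to zero with all holomorphic $2$-forms. Thus $\theta=\bar\partial\alpha$, where $\alpha=\bar\partial^*\mathbf G\theta$ and $\mathbf G$ is the Green operator of a smooth family of Hermitian metrics. Since $h^{0,2}$ is constant, $\mathbf G$ depends smoothly on $b$, so $\alpha$ is small. The form $\omega''=\omega'-d(\alpha+\bar\alpha)$ has type $(1,1)$ and is close to $\omega$. It is therefore K\"ahler for $J_b$. Moser's argument gives a diffeomorphism $f$ close to the identity with $f^*\omega''=\omega'$. Then $\omega'$ is compatible with $f^*J_b$.
\end{proof}

\subsection{Surfaces of general type}
The following proposition refines Dr\u{a}ghici's use of the Hodge index theorem \cite{Dra}.

\begin{proposition}\label{general}
Suppose $\kappa(X)=2$ and $b_2^+(X)>1$. Then $\SK(X)$ is not dense in $\ST(X)$, and some K\"ahler pair on $X$ is not stable. If the minimal model of some complex structure has ample canonical bundle, then $\SK(X)$ is not open in $\mathcal S(X)$.
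\end{proposition}

\begin{proof}
By Theorem~\ref{smooth}, $K_0$ and the $e_i$ have type $(1,1)$ for every complex structure on $X$. Let $P$ be the orthogonal projection away from the $e_i$. If $\omega'$ is of K\"ahler type, the Hodge index theorem shows that $P[\omega']$ and $K_0$ cannot span a positive definite plane.

Take a K\"ahler pair $(\omega,J)$ and a nonzero holomorphic $2$-form $\phi$. The form $\omega_t=\omega+t\Re\phi$ tames $J$ for all real $t$. For large $t$, the classes $P[\omega_t]$ and $K_0$ do span a positive definite plane. This is an open condition, so $\SK(X)$ is not dense in $\ST(X)$.

For a complex structure $J$, let $R(J)\subset H^2(X)$ be the negative definite subspace spanned by the $(-2)$-curves of its minimal model. Choose $J$ so that $R=R(J)$ has the least possible dimension. We may assume that the blown-up points are distinct. Take $r\in R$ with $r\cdot C=1$ for all these curves $C$. The class $K_0$ is pulled back from an ample class on the canonical model, and $r$ is relatively ample over that model. Hence
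\[
K_0+\delta r-\delta'\textstyle\sum_i e_i,\qquad 0<\delta'\ll\delta\ll1,
\]
contains a K\"ahler form $\omega$. Define $\omega_t$ as above.

Suppose that $\omega_t$, with $t\ne0$, is compatible with a complex structure $J'$ such that $R\subseteq H^{1,1}(J')$. Then $[\omega]$ has type $(1,1)$ for $J'$, and hence so does $[\Re\phi]$. But $[\Re\phi]$ and $K_0$ span a positive definite plane, a contradiction. If $R=0$, this shows that no $\omega_t$ with $t\neq0$ is of K\"ahler type, which proves the last assertion.

To show that $(\omega,J)$ is unstable in general, it suffices to prove $R(J')\subseteq R$ for all $J'$ near $J$, since minimality then gives $R(J')=R$. Suppose instead that $J_n\to J$, and that $D_n$ is the pullback of a $(-2)$-curve on the minimal model of $J_n$, with $[D_n]\notin R$. Let $A_n$ be the $\omega$-area of $D_n$. A subsequence of the currents $D_n/A_n$ converges to a nonzero closed positive $(1,1)$-current $T$ for $J$, and $[T]\cdot K_0=[T]\cdot e_i=0$.

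The class $K_0$ has a semipositive representative that is positive away from the curves contracted in the canonical model. So $T$ is supported on those curves, and is a linear combination of them. Hence $[T]$ is a nonzero element of $R$. Then $-2/A_n^2\to[T]^2<0$, so $A_n$ is bounded. The integral classes $[D_n]$ are therefore constant along a subsequence and proportional to $[T]$. This contradicts $[D_n]\notin R$.
\end{proof}

\section{Proofs of the theorems in Section~\ref{s:main}}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{t2}]
For $\kappa\le0$ this is contained in \cite[Theorem 1.9 and Sections 3--4]{LN}. Let $\kappa=1$, and let $\omega,\omega'$ be forms in class $a$ taming complex structures $J,J'$. After a small perturbation, both structures are simple. Apply Proposition~\ref{transport}.

Suppose $b_2^+>1$. By Proposition~\ref{theta}(1), (3) and (4), each factor of the transport is induced by a diffeomorphism that respects $\Theta$. Their composition $f$ lies in $\DR(X)$. By Proposition~\ref{theta}(2),
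\[
\langle\omega\rangle=\Theta(J,a)=f^*\Theta(J',a)=\langle f^*\omega'\rangle=\langle\omega'\rangle.
\]

Suppose $b_2^+=1$. The deformation class of the taming forms is constant in a family of K\"ahler surfaces, and reflections preserve it by Lemma~\ref{N}. So there is $f\in\DR(X)$ such that $f^*\omega'$ is deformation equivalent to $\omega$. When $b_2^+=1$, cohomologous deformation equivalent forms are isotopic \cite{McD,LL}. Moser's theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
The case $b_2^+=1$ is \cite[Theorem 1.8]{LN}. If $\kappa\le1$ and $\SK_a(X)$ is nonempty, then by Theorem~\ref{t2} every form in $\ST_a(X)$ is the pullback of a K\"ahler form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Proposition~\ref{general} gives the last assertion, and shows that (2) and (3) each imply (1). Assume (1).

To prove (2), we supply the family required by Lemma~\ref{criterion}. If $b_2^+=1$, take $J_b=J$. If $b_2^+>1$ and $\kappa=0$, the minimal model is a K3 surface or a torus. Project its period plane to the orthogonal complement of the $H^2(S)$-component of $b$, apply the local Torelli theorem, and blow up along local sections, as in \cite[\S4.3]{LN}. If $b_2^+>1$ and $\kappa=1$, choose a linear right inverse of $\eta\mapsto\ell_\eta$, and let $J_b$ be the twist with $\ell_\eta=\ell_b$.

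Openness in (3) follows from (2). The space $\ST(X)$ is open, and the class map is open. So by Theorem~\ref{t1}, density follows once every class $a$ taming a complex structure $J$ is a limit of K\"ahler classes. If $b_2^+=1$, then $a$ is itself K\"ahler by Theorem~\ref{nakai}.

Let $b_2^+>1$ and $\kappa=1$. The map $b\mapsto\ell_b$ is a submersion, so there are classes $b$ arbitrarily near $a$ with $\ell_b\notin\Sigma$. They tame $J$, so they are positive on vertical curves. They are K\"ahler for a twist by Lemma~\ref{twist}.

Let $b_2^+>1$ and $\kappa=0$. We argue as in \cite{EV}. Write $a=a_0-\sum\lambda_ie_i$, where $\lambda_i>0$ and $a_0^2>\sum\lambda_i^2$. After a perturbation, $a_0$ is not proportional to a rational class. A very general period orthogonal to $a_0$ then has no nonzero integral $(1,1)$-class. By surjectivity of the period map, $a_0$ is K\"ahler for a complex structure without curves on the minimal model. Blow up $k$ distinct points. The only curves are the exceptional ones, so $a$ is K\"ahler by Theorem~\ref{nakai}.
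\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
We combine Dr\u{a}ghici's obstruction with Ruan's method \cite{Ruan} of multiplying homeomorphic surfaces by a projective space.

Let $S$ be the smooth surface $z^2=y^5+x_0^{10}+x_1^{10}$ in the weighted projective space $\mathbb P(1,1,2,5)$. It is simply connected, $K_S=\mathcal O(1)$ is ample, $K_S^2=1$, and $p_g=2$. Let $X$ be its blowup at one point, with exceptional class $e$. Let $Y=E(3)$ be as in Example~\ref{ex}. Both $X$ and $Y$ have Euler number $36$ and intersection form of signature $(5,29)$.

The pairs $(\sigma+2F,\,-\sigma-F)$ in $H^2(Y;\ZZ)$ and $(K_S,\,e)$ in $H^2(X;\ZZ)$ are both orthogonal, with squares $1$ and $-1$. Their sums are the canonical classes, which are characteristic. So their orthogonal complements are even unimodular lattices of signature $(4,28)$, and hence isomorphic. This gives an isometry $g\colon H^2(Y;\ZZ)\to H^2(X;\ZZ)$ with $g(F)=K_X$.

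By Wall's theorem \cite{Wall}, $g$ is induced by an $h$-cobordism. Put $m=n-2$. Multiplying by $\CP^m$ and applying the $h$-cobordism theorem, we obtain a diffeomorphism
\[
M:=X\times\CP^m\longrightarrow Y\times\CP^m
\]
that induces $g\otimes\mathrm{id}$. It matches the Chern classes of the product complex structures.

Consider the classes $a=b-\lambda e$, with $b\in H^2(S)$, such that $a$ tames $X$ and the classes $b$, $K_S$ span a positive definite plane. They form an open set. It contains $K_S+[\Re\phi]-\delta e$ for any nonzero holomorphic $2$-form $\phi$ and small $\delta>0$. For each such $a$, the class $g^{-1}a$ has positive square, and $g^{-1}a\cdot F=a\cdot K_X>0$. Choose $a$ in this set with $\ell_{g^{-1}a}\notin\Sigma$. By Lemma~\ref{twist}, $g^{-1}a$ is K\"ahler for a twist of $Y$.

Let $\omega$ be a form in class $a$ taming $X$. Let $\Omega=\omega+\omega_{FS}$, where $H=[\omega_{FS}]$ is the hyperplane class. Then $\Omega$ tames the product complex structure on $M$. Through the diffeomorphism above, it has the same class and the same Chern classes as a product K\"ahler form on $Y\times\CP^m$.

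Suppose that $\Omega$ is compatible with a complex structure $I$. Consider the homology classes of $e\times\{\mathrm{pt}\}$ and $\{\mathrm{pt}\}\times\CP^1$. For the product structure, the stable genus zero curves in these classes are exactly the copies of the exceptional curve and the lines in the second factor. All of them are regular. Exactly one copy of the exceptional curve meets $X\times\{\mathrm{pt}\}$, and exactly one line passes through a given point and meets $X\times\{\mathrm{pt}'\}$. So both classes have nonzero Gromov--Witten invariants, and both are represented by $I$-holomorphic cycles. Every class in $H^{2,0}(I)$ vanishes on them, which means that
\[
H^{2,0}(I)\subseteq H^2(S;\CC).
\]

Let $Q(x,y)=\int_Mxy\,(a+H)^m$. For $x,y\in H^2(X)$ we have $Q(x,y)=x\cdot y$ and $Q(x,H)=m\,x\cdot a$. Take $x\in H^{2,0}(I)$. The classes $a+H$ and $c_1(M,\Omega)=-K_X+(m+1)H$ have type $(1,1)$, so they are $Q$-orthogonal to $x$. The first gives $x\cdot a=0$, and then the second gives $x\cdot K_X=0$. As $x\cdot e=0$, we conclude that $Q(x,b)=Q(x,K_S)=0$.

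The space $H^{1,1}(I)$ is the $Q$-orthogonal complement of $H^{2,0}(I)\oplus H^{0,2}(I)$. So it contains the real classes $b$ and $K_S$, which span a $Q$-positive definite plane. By the Hodge--Riemann relations, $Q$ has only one positive direction on real $(1,1)$-classes. This contradiction shows that $\Omega$ is not of K\"ahler type.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Art} M. Artin, \emph{Algebraic construction of Brieskorn's resolutions}, J. Algebra 29 (1974).
\bibitem{Bri} E. Brieskorn, \emph{Singular elements of semi-simple algebraic groups}, Proc. ICM (Nice, 1970), vol. 2.
\bibitem{Bru} R. Brussee, \emph{The canonical class and the $C^\infty$ properties of K\"ahler surfaces}, New York J. Math. 2 (1996).
\bibitem{Buc} N. Buchdahl, \emph{On compact K\"ahler surfaces}, Ann. Inst. Fourier 49 (1999).
\bibitem{BR} D. Burns and M. Rapoport, \emph{On the Torelli problem for k\"ahlerian K-3 surfaces}, Ann. Sci. \'Ecole Norm. Sup. 8 (1975).
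\bibitem{BW} D. Burns and J. Wahl, \emph{Local contributions to global deformations of surfaces}, Invent. Math. 26 (1974).
\bibitem{Cat} F. Catanese, \emph{Canonical symplectic structures and deformations of algebraic surfaces}, arXiv:math/0608110.
\bibitem{DL} J. G. Dorfmeister and T.-J. Li, \emph{Symplectic classes on elliptic surfaces with positive Euler number}, arXiv:2507.20940.
\bibitem{Dra} T. Dr\u{a}ghici, \emph{The K\"ahler cone versus the symplectic cone}, Bull. Math. Soc. Sci. Math. Roumanie 42 (1999).
\bibitem{Ebe} W. Ebeling, \emph{The monodromy groups of isolated singularities of complete intersections}, Lecture Notes in Math. 1293, Springer, 1987.
\bibitem{EV} M. Entov and M. Verbitsky, \emph{Unobstructed symplectic packing for tori and hyper-K\"ahler manifolds}, J. Topol. Anal. 8 (2016).
\bibitem{FPPZ} T. Fei, D. H. Phong, S. Picard and X. Zhang, \emph{Stability of the Type IIA flow and its applications in symplectic geometry}, preprint.
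\bibitem{FM} R. Friedman and J. W. Morgan, \emph{Smooth four-manifolds and complex surfaces}, Springer, 1994.
\bibitem{T4} \emph{Infinitely many nonisotopic symplectic forms on the four-torus}, arXiv:2612.10462.
\bibitem{Kac} V. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge Univ. Press, 1990.
\bibitem{Kne} M. Kneser, \emph{Erzeugung ganzzahliger orthogonaler Gruppen durch Spiegelungen}, Math. Ann. 255 (1981).
\bibitem{Lam} A. Lamari, \emph{Courants k\"ahl\'eriens et surfaces compactes}, Ann. Inst. Fourier 49 (1999); \emph{Le c\^one k\"ahl\'erien d'une surface}, J. Math. Pures Appl. 78 (1999).
\bibitem{Lau} H. Laufer, \emph{Versal deformations for two-dimensional pseudoconvex manifolds}, Ann. Scuola Norm. Sup. Pisa 7 (1980).
\bibitem{LL} T.-J. Li and A.-K. Liu, \emph{Uniqueness of symplectic canonical class, surface cone and symplectic cone of $4$-manifolds with $b^+=1$}, J. Differential Geom. 58 (2001).
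\bibitem{LN} T.-J. Li and S. Ning, \emph{The spaces of K\"ahler and holomorphically tamed symplectic forms on closed $4$-manifolds}, arXiv:2607.18778.
\bibitem{LZ} T.-J. Li and W. Zhang, \emph{Comparing tamed and compatible symplectic cones and cohomological properties of almost complex manifolds}, Comm. Anal. Geom. 17 (2009).
\bibitem{Lo1} M. L\"onne, \emph{Monodromy groups of regular elliptic surfaces}, arXiv:math/0006231.
\bibitem{Lo2} M. L\"onne, \emph{Monodromy groups of irregular elliptic surfaces}, Compositio Math. 133 (2002), arXiv:math/0011049.
\bibitem{McD} D. McDuff, \emph{From symplectic deformation to isotopy}, in Topics in symplectic $4$-manifolds, Int. Press, 1998.
\bibitem{Ruan} Y. Ruan, \emph{Symplectic topology on algebraic $3$-folds}, J. Differential Geom. 39 (1994).
\bibitem{SalSW} D. Salamon, \emph{Spin geometry and Seiberg--Witten invariants}, ETH Z\"urich, 1999.
\bibitem{Sal} D. Salamon, \emph{Uniqueness of symplectic structures}, Acta Math. Vietnam. 38 (2013).
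\bibitem{Slo} P. Slodowy, \emph{Four lectures on simple groups and singularities}, Comm. Math. Inst. Rijksuniv. Utrecht 11, 1980.
\bibitem{SV} A. Soldatenkov and M. Verbitsky, \emph{Hermitian-symplectic and K\"ahler structures on degenerate twistor deformations}, arXiv:2407.07867.
\bibitem{ST10} J. Streets and G. Tian, \emph{A parabolic flow of pluriclosed metrics}, Int. Math. Res. Not. (2010).
\bibitem{ST22} J. Streets and G. Tian, \emph{K\"ahler stability of symplectic forms}, arXiv:2202.04564.
\bibitem{Tau} C. H. Taubes, \emph{More constraints on symplectic forms from Seiberg--Witten invariants}, Math. Res. Lett. 2 (1995).
\bibitem{Tol} S. Tolman, \emph{Non-Hamiltonian actions with isolated fixed points}, Invent. Math. 210 (2017).
\bibitem{Wall} C. T. C. Wall, \emph{On simply-connected $4$-manifolds}, J. London Math. Soc. 39 (1964).
\end{thebibliography}
\end{document}
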